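\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GS}{\mathfrak S}
\newcommand{\GV}{\mathfrak V}
\newcommand{\CD}{\mathcal D}
\newcommand{\CU}{\mathcal U}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bp}{\mathbf p}
\newcommand{\bk}{\mathbf k}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\boldeta}{\boldsymbol\eta}
\newcommand{\lu}{\langle}
\newcommand{\ru}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

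\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Two-parameter asymptotics]
{Two-parameter asymptotics for functions of Wiener--Hopf operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wiener--Hopf operators, Widom's formula, non-smooth functions, wave packets}
\subjclass[2020]{Primary 47G30, 35S05; Secondary 47B10, 47B35}

\begin{abstract}
A.~V.~Sobolev found the quasi-classical trace asymptotics for non-smooth functions of
Wiener--Hopf operators whose symbol tends to an indicator function as a second parameter
$T$ tends to zero. We give a short self-contained proof of his theorem. One argument covers
all relations between the two parameters. Widom's formula for discontinuous symbols, which
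is the main input of the original proof, is not assumed: it comes out as the case $T=0$.
We compute the trace with wave packets, one dyadic boundary layer at a time, and pass to
the tangent half-spaces by dominated convergence. Both boundaries need only be Lipschitz.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the truncated Wiener--Hopf operators
\[
W_\alpha(a;\Lambda)=\chi_\Lambda\op_\alpha(a)\chi_\Lambda,\qquad \alpha>0,
\]
acting in $L^2(\R^d)$, $d\ge2$. Here $\chi_\Lambda$ is multiplication by the indicator of
$\Lambda\subset\R^d$, and $\op_\alpha(a)=a(-i\alpha^{-1}\nabla)$ is the Fourier multiplier
with a bounded real symbol $a$. Given a function $f$, one asks how the trace of
\[
D_\alpha(a,\Lambda;f)=\chi_\Lambda f\bigl(W_\alpha(a;\Lambda)\bigr)\chi_\Lambda
-W_\alpha(f\circ a;\Lambda)
\]
grows as $\alpha\to\infty$.

For smooth data the growth is of order $\alpha^{d-1}$, see H.~Widom \cite{W85}.
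A jump of the symbol produces a logarithm:
\begin{equation}\label{widom:eq}
\tr D_\alpha(\chi_\Omega,\Lambda;f)=\bigl(U(f)\GV_1+o(1)\bigr)\alpha^{d-1}\log\alpha,
\end{equation}
with the coefficients defined in \eqref{coeff:eq}. In dimension one this is due to
H.~Landau and H.~Widom \cite{LW,W82}. In higher dimensions it was conjectured in \cite{W82},
verified for a half-space in \cite{W90}, and proved by A.~V.~Sobolev in the memoir
\cite{Sob13} and its sequel \cite{Sob15}. Recently S.~Fournais, M.~Dam Larsen, R.~Seiringer
and J.~P.~Solovej \cite{FDSS} extended it to sets of finite perimeter. We know that work
only from the accounts in \cite{KD,AHIM}, so we do not compare methods with it, and we claim
no novelty for the statement \eqref{widom:eq} itself.

Motivated by the entanglement entropy of free fermions at a low temperature $T$,
Sobolev \cite{Sob17} considered symbols $a_T$ in which the jump of $\chi_\Omega$ is smoothed
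out over a distance $T$. His main theorem says that
\begin{equation}\label{intro:eq}
\tr D_\alpha(a_T,\Lambda;f)=\bigl(U(f)\GV_1+o(1)\bigr)\alpha^{d-1}\log N,
\qquad N=\min\{\alpha,T^{-1}\}\to\infty,
\end{equation}
for functions $f$ that may have finitely many singularities of the type $|t-t_0|^\gamma$.
His proof treats the regimes $\alpha T\lesssim1$ and $\alpha T\gtrsim1$ separately, and
reduces each of them to a local version of \eqref{widom:eq}. In the second regime that
version has to be uniform in the domain. The proof also draws on estimates from
\cite{Sob14,SobF,LSS}.

Our aim is to prove \eqref{intro:eq} directly, using none of these results. Rescale so that
the spatial region is $\alpha\Lambda$, and cut it into layers at distance about
$\ell=1,2,4,\dots$ from the boundary. The layers with $\ell>N$ together contribute
$O(\alpha^{d-1})$ to the trace. We write the contribution of a layer with $1\ll\ell\ll N$ as
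an integral over wave packets of width $\ell$. Such a packet has width $\ell\ll\alpha$ in
position and width $\ell^{-1}$, $T\ll\ell^{-1}\ll1$, in momentum. On these scales both
$\chi_{\alpha\Lambda}$ and $a_T$ look like indicators of half-spaces, and a pair of
half-spaces is diagonalized by the Mellin transform. Thus each such layer contributes
asymptotically $\alpha^{d-1}U(f)\GV_1\log2$, and there are about $\log N/\log2$ of them.

The proof is short because the passage to half-spaces needs no error estimate.
For a single packet it is just strong convergence of operators, and strong convergence is
preserved by products and resolvents. One elementary bound, \eqref{packet:eq}, then allows
us to integrate over all packets. The same bound gives the Schatten--von Neumann estimate
needed for non-smooth $f$. Tangencies between the two boundaries, corners and curvature
require no attention.

Most of the ingredients have been used before. The treatment of non-smooth functions in
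Section \ref{funct:sect} is a special case of the method of \cite{SobF}, which rests on
the Helffer--Sj\"ostrand formula \cite{HS}. The decomposition in Section \ref{bounds:sect}
is close to those of A.~Kulikov and M.~Dam Larsen \cite{KD} and of R.~Azimifard, K.~Hughes,
A.~Israel and A.~Mayeli \cite{AHIM}. The latter paper proves our bound \eqref{V:eq} for
$T=0$ and much rougher bounded sets. Wave packets were applied to related eigenvalue bounds
in \cite{IM}, and their use for traces goes back to F.~A.~Berezin \cite{Ber}. The
one-dimensional model of Section \ref{model:sect} is classical, cf.\ \cite{LW,W90}.
P.~Ma and D.~Zheng \cite{MZ} reach such a model, for Schr\"odinger spectral projections,
through a microlocal normal form. The picture of flat boundary patches appears
heuristically in \cite{Sw}, and the replacement of a Lipschitz boundary by its tangent
planes is familiar from R.~Brown's work on heat traces \cite{Br}. What we add is the way of
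combining them in Section \ref{proof:sect}.

The paper is organized as follows. Section \ref{main:sect} contains the assumptions and the
two results, a trace norm bound (Theorem \ref{bound:thm}) and the asymptotics
(Theorem \ref{main:thm}). Section \ref{funct:sect} reduces both to resolvents. The bound is
proved in Section \ref{bounds:sect}. The half-space problem is solved in
Section \ref{model:sect}, and Section \ref{proof:sect} completes the proof of the asymptotics.

The notation $X\lesssim Y$ means $X\le CY$ with a constant that does not depend on $\alpha$,
$T$, the scale $\ell$, or the points and variables involved. We write $\op=\op_1$ and
$\lu t\ru=(1+|t|^2)^{1/2}$, and $B(\bx,\ell)$ is the open ball with centre $\bx$ and
radius $\ell$. The scalar product $(\,\cdot\,,\,\cdot\,)$ is linear in its first argument.

\section{Preliminaries. Main results}\label{main:sect}

\subsection{Schatten--von Neumann classes}
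Let $s_k(X)$ be the singular values of a compact operator $X$. For $0<q\le1$ the class
$\GS_q$ is defined by the condition $\|X\|_q^q=\sum_ks_k(X)^q<\infty$. Recall that
$s_k(X^*)=s_k(X)$ and $s_k(BXC)\le\|B\|\,\|C\|\,s_k(X)$, and that
\begin{equation}\label{triangle:eq}
\Bigl\|\sum_jX_j\Bigr\|_q^q\le\sum_j\|X_j\|_q^q ,
\end{equation}
see \cite[Chapter 11]{BS}. Splitting $X$ into operators of rank one, we deduce that
\begin{equation}\label{basis:eq}
\|X\|_q^q\le\sum_j\|Xu_j\|^q
\end{equation}
for every orthonormal basis $\{u_j\}$. Note also that $\|X\|_1\le\|X\|^{1-q}\|X\|_q^q$.

\subsection{The regions}
Both $\Lambda$ and $\Omega$ are subject to the following condition.

\begin{cond}\label{region:cond}
The set $E\subset\R^d$ is open, $\p E\ne\varnothing$, and one of the sets $E$,
$\R^d\setminus E$ is bounded. Near each point of $\p E$, in suitable Cartesian coordinates
$\bx=(\hat\bx,x_d)$, the set $E$ is given by $x_d>\Phi(\hat\bx)$ with a Lipschitz
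function $\Phi$.
\end{cond}

Put $\rho_E(\bx)=\dist(\bx,\p E)$. For every $t>0$ the boundary can be covered by
$\lesssim1+t^{1-d}$ balls of radius $t$. Hence the set $\{\rho_E<t\}$ has volume
$\lesssim t+t^d$. Summing over $t=2^js$, we get
\begin{equation}\label{tube:eq}
\int\lu\rho_E(\bx)/s\ru^{-\varkappa}d\bx\lesssim s,\qquad 0<s\le1,\quad\varkappa>d.
\end{equation}

Call a point $\bp=(\hat\bp,\Phi(\hat\bp))\in\p E$ \emph{regular} if $\Phi$ is
differentiable at $\hat\bp$. By Rademacher's theorem almost every point of $\p E$ is regular.
At such a point there is an exterior unit normal $\bn_\bp$, and the graphs
$\eps^{-1}(\p E-\bp)$ converge locally uniformly to the plane $\bn_\bp\cdot\by=0$ as
$\eps\to0$. Thus for all $\by$ outside this plane
\begin{equation}\label{tangent:eq}
\chi_E(\bp+\eps\by)\to\chi_{(-\infty,0)}(\bn_\bp\cdot\by),\qquad
\eps^{-1}\rho_E(\bp+\eps\by)\to|\bn_\bp\cdot\by|.
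\end{equation}

\subsection{The main results}
From now on $\alpha\ge1$, $0\le T\le1$ and $N=\min\{\alpha,T^{-1}\}$. For a fixed number
$\beta>d$ denote
\[
w_s(\bxi)=\lu\rho_\Omega(\bxi)/s\ru^{-\beta},\qquad s>0.
\]

\begin{cond}\label{symbol:cond}
For $T>0$ the symbol $a_T\in C^\infty(\R^d)$ is real-valued, and
\[
|a_T-\chi_\Omega|\lesssim w_T,\qquad |\nabla^ma_T|\lesssim T^{-m}w_T,\quad m=1,2,\dots.
\]
For $T=0$ we set $a_0=\chi_\Omega$ and $N=\alpha$.
\end{cond}

\begin{cond}\label{f:cond}
The function $f\in C(\R)\cap C^2(\R\setminus\{t_0\})$ vanishes outside $[t_0-R,t_0+R]$,
and for some $\gamma>0$
\[
\tn f=\max_{k=0,1,2}\ \sup_{t\ne t_0}|f^{(k)}(t)|\,|t-t_0|^{k-\gamma}<\infty.
\]
\end{cond}

\begin{thm}\label{bound:thm}
Let $\Lambda$ and $\Omega$ satisfy Condition \ref{region:cond}, and let $a_T$ and $f$
satisfy Conditions \ref{symbol:cond} and \ref{f:cond}. If $d/\beta<q<\min\{1,\gamma\}$, then
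\[
\|D_\alpha(a_T,\Lambda;f)\|_1\lesssim\tn f\,R^{\gamma-q}\,\alpha^{d-1}\log(N+1).
\]
The constant does not depend on $f$, $t_0$ or $R$.
\end{thm}

The asymptotic coefficients are
\begin{equation}\label{coeff:eq}
\begin{split}
U(f)&=\int_0^1\frac{f(t)-tf(1)-(1-t)f(0)}{t(1-t)}\,dt,\\
\GV_1&=\frac1{(2\pi)^{d+1}}\int_{\p\Lambda}\int_{\p\Omega}
|\bn_\bp\cdot\bn_{\bom}|\,dS_{\bom}\,dS_\bp .
\end{split}
\end{equation}

\begin{thm}\label{main:thm}
Let $\Lambda$ and $\Omega$ satisfy Condition \ref{region:cond}. Let $X\subset\R$ be a finite
set, and let $f\in C^2(\R\setminus X)$ be such that, for some $\gamma>0$,
\[
|f^{(k)}(t)|\lesssim|t-t_0|^{\gamma-k},\qquad k=0,1,2,
\]
in a neighbourhood of each $t_0\in X$ (in particular, $f(t_0)=0$). Let $a_T$ satisfy
Condition \ref{symbol:cond} with $\beta>\max\{d,d/\gamma\}$. Then $D_\alpha(a_T,\Lambda;f)$
is trace class, and
\begin{equation}\label{main:eq}
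\lim_{N\to\infty}\frac{\tr D_\alpha(a_T,\Lambda;f)}{\alpha^{d-1}\log N}=U(f)\GV_1 .
\end{equation}
\end{thm}

\begin{rem}
These statements contain Theorems 2.6 and 2.7 of \cite{Sob17}. Indeed,
$\log N=\log T^{-1}+O(1)$ if $\alpha T\gtrsim1$, and $\log N=\log\alpha+O(1)$ if
$\alpha T\lesssim1$, so \eqref{main:eq} gives both limits found there. Our hypotheses are
weaker. The asymptotic theorem of \cite{Sob17} requires $\Lambda$ to be piece-wise $C^1$ and
$\Omega$ to be piece-wise $C^3$, and the derivative bounds in that paper have the smaller
factor $(T+\min\{\rho_\Omega,1\})^{-m}$ in place of $T^{-m}$. The restrictions $\alpha\ge1$,
$T\le1$ are only a normalization. The range $\alpha\gtrsim1$ is reached by dilating
$\Lambda$, and a symbol with $1<T\lesssim1$ satisfies Condition \ref{symbol:cond} with $T=1$.
\end{rem}

\section{Non-smooth functions of self-adjoint operators}\label{funct:sect}

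We represent $f$ as an integral of the functions $g_z(t)=(t-z)^{-1}$, $z=x+iy$, $y\ne0$.

\begin{lem}\label{HS:lem}
Let $f$ satisfy Condition \ref{f:cond}, and let $0<q<\min\{1,\gamma\}$. There is a complex
measure $\mu$, carried by a bounded subset of $\mathbb C\setminus\R$, such that
\begin{equation}\label{HS:eq}
f(t)=\int g_z(t)\,d\mu(z),\quad t\in\R,\qquad
\int|y|^{-1-q}\,d|\mu|(z)\lesssim\tn f\,R^{\gamma-q}.
\end{equation}
Moreover, $U(f)=\int U(g_z)\,d\mu(z)$.
\end{lem}

\begin{proof}
We may assume that $t_0=0$ and $\tn f=1$. Take $\zeta\in C_0^\infty(-1,1)$ equal to $1$ on
$[-1/2,1/2]$, and put
\[
\tilde f(z)=\bigl(f(x)+iyf'(x)\bigr)\zeta(y/x),
\]
with $\tilde f=0$ for $x=0$. This extension of $f$ is supported in
$\{|y|\le|x|\le R\}$, is $C^1$ away from the origin, and is $O(|z|^\gamma)$. We have
\[
2\bar\p\tilde f=iyf''(x)\zeta(y/x)+\bigl(f(x)+iyf'(x)\bigr)\zeta'(y/x)\frac{ix-y}{x^2}.
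\]
The last term vanishes unless $|x|/2\le|y|\le|x|$, so that
$|\bar\p\tilde f|\lesssim|y|\,|x|^{\gamma-2}$. Let $d\mu=\pi^{-1}\bar\p\tilde f\,dx\,dy$. Then
\[
\int|y|^{-1-q}d|\mu|\lesssim\int_0^Rx^{\gamma-2}\int_0^xy^{-q}\,dy\,dx\lesssim R^{\gamma-q}.
\]
The first formula in \eqref{HS:eq} is the Cauchy--Pompeiu formula. To justify it, remove the
disc $|z|<\eps$. The resulting boundary term is $O(\eps^\gamma)$ for each fixed $t$, and
$f(0)=0$.

Finally, for real $t$ and $s$,
\[
|g_z(t)-g_z(s)|\le\min\{2|y|^{-1},\,|t-s|y^{-2}\}\le2|y|^{-1-q}|t-s|^q .
\]
Hence the integrand of $U(g_z)$ is bounded by $2|y|^{-1-q}(t^{q-1}+(1-t)^{q-1})$, and the
last assertion follows from Fubini's theorem.
\end{proof}

For a bounded self-adjoint operator $A$ and an orthogonal projection $P$ denote
\begin{equation}\label{DVY:eq}
\begin{gathered}
\CD(f)=P\bigl(f(PAP)-f(A)\bigr)P,\\
V=(I-P)AP,\qquad Y=g_z(PAP)\,P\,g_z(A)\,V .
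\end{gathered}
\end{equation}

\begin{lem}\label{res:lem}
Let $f$, $q$ and $\mu$ be as in Lemma \ref{HS:lem}, and let $V\in\GS_q$. Then
\begin{equation}\label{res:eq}
\|\CD(g_z)\|_1\le2|y|^{-1-q}\|V\|_q^q,\qquad\tr\CD(g_z)=\tr Y,
\end{equation}
and $\CD(f)=\int\CD(g_z)\,d\mu(z)$, the integral being convergent in the trace norm.
\end{lem}

\begin{proof}
The projection $P$ commutes with $g_z(PAP)$, and $(A-PAP)P=V$. So the resolvent identity gives
\[
\CD(g_z)=P\,g_z(A)\,V\,g_z(PAP).
\]
The trace formula follows by cyclicity. Since also $\|\CD(g_z)\|\le2|y|^{-1}$, we have
\[
s_k\bigl(\CD(g_z)\bigr)\le\min\{2|y|^{-1},\,y^{-2}s_k(V)\}\le2|y|^{-1-q}s_k(V)^q,
\]
and it remains to sum over $k$. The last assertion follows from \eqref{HS:eq}, the spectral
theorem and the bound just proved.
\end{proof}

\section{Bounds for wave packets. Proof of Theorem \ref{bound:thm}}\label{bounds:sect}

In the rest of the paper we use the notation \eqref{DVY:eq} with
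\[
P=\chi_{\alpha\Lambda},\qquad A=\op(a_T).
\]
A dilation shows that $D_\alpha(a_T,\Lambda;f)$ is unitarily equivalent to $\CD(f)$. We
assume that the bounded one of the sets $\Lambda$, $\R^d\setminus\Lambda$ lies in
$B(0,1/2)$. This is achieved by passing from $(\Lambda,\alpha)$ to
$(\lambda^{-1}\Lambda,\lambda\alpha)$ with a fixed $\lambda\ge1$, which preserves
$\alpha\Lambda$ and $\alpha^{d-1}\GV_1$ and changes $N$ by a bounded factor. We also fix
$q\in(d/\beta,1)$.

\subsection{Wave packets}
Choose a real function $\varphi\in C_0^\infty(B(0,1))$ with $\|\varphi\|_{L^2}=1$ that is
positive on the closure of $B(0,1/2)$. The wave packets of width $\ell\ge1$ are
\[
e_{\bx,\bxi}(\by)=\ell^{-d/2}\varphi\Bigl(\frac{\by-\bx}\ell\Bigr)e^{i\bxi\cdot\by},
\qquad\bx,\bxi\in\R^d .
\]
Let $c\in\{0,1\}$ be the value of $\chi_\Omega$ near infinity.

\begin{lem}\label{packet:lem}
Let $\ell\ge1$ and $s=\max\{T,\ell^{-1}\}$. Then for every $m=1,2,\dots$
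\begin{equation}\label{packet:eq}
\|(I-\chi_{B(\bx,\ell)})Ae_{\bx,\bxi}\|\lesssim(\ell s)^{-m}w_s(\bxi).
\end{equation}
Furthermore,
\begin{gather}
\|(I-\chi_{B(\bx,\ell)})A\chi_{B(\bx,\ell/2)}\|_q^q
\lesssim\frac{\ell^{d-1}}{\max\{1,\ell T\}},\label{ball:eq}\\
\|(A-c)\chi_{B(\bx,1/2)}\|_q^q\lesssim1.\label{unit:eq}
\end{gather}
\end{lem}

\begin{proof}
Since $\rho_\Omega$ is $1$-Lipschitz and $\ell s\ge1$, we have
\begin{equation}\label{peetre:eq}
w_s(\bxi+\boldeta/\ell)\lesssim w_s(\bxi)\lu\boldeta\ru^\beta,\qquad\bxi,\boldeta\in\R^d.
\end{equation}
Differential operators do not enlarge supports. Therefore we may subtract any polynomial
from the symbol without changing the left-hand side of \eqref{packet:eq}. By Plancherel's
theorem that side is thus at most
\[
\Bigl(\int|a_T(\bxi+\boldeta/\ell)-Q(\boldeta)|^2|\hat\varphi(\boldeta)|^2d\boldeta\Bigr)^{1/2}
\]
for every polynomial $Q$. As $\hat\varphi$ decays rapidly, it suffices to find $Q$ with
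\begin{equation}\label{poly:eq}
|a_T(\bxi+\boldeta/\ell)-Q(\boldeta)|\lesssim(\ell s)^{-m}w_s(\bxi)\lu\boldeta\ru^{m+\beta}.
\end{equation}

If $\ell T>1$, then $s=T$, and we take the Taylor polynomial of degree $m-1$ at
$\boldeta=0$. Condition \ref{symbol:cond} and \eqref{peetre:eq} give \eqref{poly:eq}.

If $\ell T\le1$, then $\ell s=1$, and we take the constant $Q=\chi_\Omega(\bxi)$. Since
$|a_T-\chi_\Omega|\lesssim w_s$, by \eqref{peetre:eq} it is enough to check \eqref{poly:eq}
with $\chi_\Omega$ in place of $a_T$. But
$\chi_\Omega(\bxi+\boldeta/\ell)\ne\chi_\Omega(\bxi)$ only if
$|\boldeta|\ge\ell\rho_\Omega(\bxi)$, and then $w_s(\bxi)\lu\boldeta\ru^\beta\ge1$.
This proves \eqref{packet:eq}.

Let $X$ be a bounded operator. Apply \eqref{basis:eq} to the operator
$X\varphi((\,\cdot-\bx)/\ell)$ and the basis $(2\pi\ell)^{-d/2}e^{i\bk\cdot\by/\ell}$,
$\bk\in\Z^d$, on the cube $\bx+(-\pi\ell,\pi\ell)^d$. Since $\varphi\gtrsim1$ on $B(0,1/2)$,
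we obtain
\begin{equation}\label{lattice:eq}
\|X\chi_{B(\bx,\ell/2)}\|_q^q\lesssim\sum_{\bk}\|Xe_{\bx,\bk/\ell}\|^q .
\end{equation}
By \eqref{peetre:eq}, \eqref{tube:eq} and the inequality $\beta q>d$,
\[
\sum_{\bk}w_s(\bk/\ell)^q\lesssim\ell^d\int w_s(\bxi)^q\,d\bxi\lesssim\ell^{d-1}(\ell s).
\]
Now \eqref{ball:eq} follows from \eqref{packet:eq} with $mq\ge2$, because
$\ell s=\max\{1,\ell T\}$.

For \eqref{unit:eq} take $\ell=s=1$. We have $|a_T-c|\lesssim w_1$, so
$\|(A-c)e_{\bx,\bxi}\|\lesssim w_1(\bxi)$ by \eqref{peetre:eq}, and \eqref{lattice:eq}
applies again.
\end{proof}

\subsection{Boundary layers}
Let $\delta(\by)=\dist(\by,\R^d\setminus\alpha\Lambda)$. From now on $\ell$ runs over the
numbers $1,2,4,\dots$. Define
\[
\Gamma_\ell=\{\by:2\ell\le\delta(\by)<4\ell\},\qquad
\Gamma'=\alpha\Lambda\setminus\bigcup_{\ell\le N}\Gamma_\ell .
\]

\begin{lem}\label{layers:lem}
If $\Gamma$ is one of the sets $\Gamma_\ell$, $\ell\le N$, or $\Gamma=\Gamma'$, then
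$\|V\chi_\Gamma\|_q^q\lesssim\alpha^{d-1}$. Consequently,
\begin{equation}\label{V:eq}
\|V\|_q^q\lesssim\alpha^{d-1}\log(N+1).
\end{equation}
\end{lem}

\begin{proof}
For $\ell\le\alpha$ the layer $\Gamma_\ell$ is covered by $\lesssim(\alpha/\ell)^{d-1}$ balls
$B(\bx,\ell/2)$ with $\bx\in\Gamma_\ell$. For each of them $B(\bx,\ell)\subset\alpha\Lambda$,
so \eqref{triangle:eq} and \eqref{ball:eq} give
\[
\|V\chi_{\Gamma_\ell}\|_q^q\lesssim\frac{\alpha^{d-1}}{\max\{1,\ell T\}},\qquad\ell\le\alpha.
\]
This settles the case $\Gamma=\Gamma_\ell$. The set $\Gamma'$ consists of three parts.

The first is the union of the layers with $N<\ell\le\alpha$. They occur only if $N=T^{-1}$,
and the sum of $(\ell T)^{-1}$ over them is at most $2$.

The second is $\{0<\delta<2\}$. It is covered by $\lesssim\alpha^{d-1}$ balls of radius
$1/2$. Since $V=(I-P)(A-c)P$, we can use \eqref{unit:eq} for each ball.

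The third is a subset of $\{\delta>2\alpha\}$, and it is empty if $\Lambda$ is bounded.
Otherwise it lies outside $B(0,\alpha)$, while
$\R^d\setminus\alpha\Lambda\subset B(0,\alpha/2)$. So its contribution is at most
$\|\chi_{B(0,\alpha/2)}A(I-\chi_{B(0,\alpha)})\|_q^q$. This is $\lesssim\alpha^{d-1}$ by
\eqref{ball:eq} with radius $\alpha$, applied to the adjoint operator.

Finally, \eqref{V:eq} follows from \eqref{triangle:eq}, since $V=VP$.
\end{proof}

\subsection{Proof of Theorem \ref{bound:thm}}
By Lemmas \ref{HS:lem} and \ref{res:lem},
\[
\|\CD(f)\|_1\lesssim\tn f\,R^{\gamma-q}\|V\|_q^q .
\]
It remains to use \eqref{V:eq}. \qed

\section{The model problem: two half-spaces}\label{model:sect}

Fix a non-real $z$ and unit vectors $\bn,\bnu\in\R^d$. Let $V_0$ and $Y_0$ be the operators
\eqref{DVY:eq} built from the projections
\[
P_0=\chi_{\{\bn\cdot\by<0\}},\qquad A_0=\op\bigl(\chi_{\{\bnu\cdot\boldeta<0\}}\bigr).
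\]
Introduce the slab $\Pi=\{\by:2\le-\bn\cdot\by<4\}$ and the functions
$\phi_{\bu,\bv}(\by)=\varphi(\by-\bu)e^{i\bv\cdot\by}$, and put
\[
G(\bu,\bv)=(Y_0\phi_{\bu,\bv},\chi_\Pi\phi_{\bu,\bv}),\qquad
J(\bu)=\int_\Pi\frac{\varphi(\by-\bu)^2}{|\bn\cdot\by|}\,d\by .
\]
The function $J(\bu)$ depends only on $\bn\cdot\bu$, and by Fubini's theorem
\begin{equation}\label{J:eq}
\int_\R J(t\bn)\,dt=\|\varphi\|_{L^2}^2\int_2^4\frac{dt}t=\log2 .
\end{equation}

\begin{lem}\label{model:lem}
For each $\bu$ the function $G(\bu,\bv)$ depends only on $\bnu\cdot\bv$, and
\[
\int_\R G(\bu,t\bnu)\,dt=\frac{|\bn\cdot\bnu|}{2\pi}\,U(g_z)\,J(\bu).
\]
\end{lem}

\begin{proof}
If $\bn\cdot\bnu=0$, then $P_0$ and $A_0$ commute, and $Y_0=0$. So let $\bn\cdot\bnu\ne0$.
We may also assume that the support of $\varphi(\,\cdot-\bu)$ meets $\Pi$, since otherwise
both sides vanish. This support is then a compact subset of $\{\bn\cdot\by<0\}$.

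\underline{Step 1. Reduction to a half-line.}
Since $A_0$ is a projection, $g_z(A_0)=-z^{-1}+A_0/(z(1-z))$. Also
$P_0A_0V_0=W_0-W_0^2$, where $W_0=P_0A_0P_0$. Hence
\[
Y_0=h(W_0),\qquad
h(t)=\frac{t(1-t)}{z(1-z)(t-z)}=g_z(t)-tg_z(1)-(1-t)g_z(0).
\]
Both $P_0$ and $A_0$ act separately on each line parallel to $\bnu$. On such a line use the
coordinate $\sigma(\by)=-\bn\cdot\by/|\bn\cdot\bnu|$, which measures length. Then $P_0$ is
multiplication by $\chi_{\{\sigma>0\}}$, and $A_0$ is the Fourier projection onto one of the
two half-axes. Thus on every line $W_0$ acts as the same operator $W$ in $L^2(0,\infty)$:
\[
(Wu)(\sigma)=\frac12u(\sigma)\pm\frac i{2\pi}\,
\mathrm{p.v.}\!\int_0^\infty\frac{u(\tau)}{\sigma-\tau}\,d\tau .
\]

\underline{Step 2. The Mellin transform.}
The unitary map $u(\sigma)\mapsto e^{x/2}u(e^x)$ turns the kernel $(\sigma-\tau)^{-1}$ into
the convolution kernel $(2\sinh(x/2))^{-1}$. In view of the standard integral
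\[
\int_\R\frac{\sin kx}{2\sinh(x/2)}\,dx=\pi\tanh\pi k,
\]
the operator $W$ becomes the Fourier multiplier $\lambda(k)=\frac12(1\pm\tanh\pi k)$. The
function $h(\lambda(k))$ decays exponentially, so $h(W)$ has the continuous kernel
\[
K(\sigma,\tau)=\frac1{2\pi\sqrt{\sigma\tau}}\int_\R h(\lambda(k))
\Bigl(\frac\sigma\tau\Bigr)^{ik}dk,\qquad\sigma,\tau>0 .
\]
Since $|\lambda'|=2\pi\lambda(1-\lambda)$, on the diagonal we find
\begin{equation}\label{diag:eq}
K(\sigma,\sigma)=\frac1{4\pi^2\sigma}\int_0^1\frac{h(\lambda)}{\lambda(1-\lambda)}\,d\lambda
=\frac{U(g_z)}{4\pi^2\sigma}.
\end{equation}

\underline{Step 3. Fourier inversion.}
By the first two steps,
\begin{gather*}
G(\bu,\bv)=\int_\R e^{ir\bnu\cdot\bv}\kappa(r)\,dr,\\
\kappa(r)=\int_\Pi K\bigl(\sigma(\by),\sigma(\by+r\bnu)\bigr)
\varphi(\by-\bu)\varphi(\by+r\bnu-\bu)\,d\by .
\end{gather*}
So $G$ depends on $\bv$ only through $\bnu\cdot\bv$. The function $\kappa$ is continuous and
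has compact support. For $\phi=\phi_{\bu,t\bnu}$ we have $P_0\phi=\phi$, whence
\[
|G(\bu,t\bnu)|\lesssim\|V_0\phi\|\le\min\{\|A_0\phi\|,\|(I-A_0)\phi\|\}.
\]
The right-hand side decays rapidly as $|t|\to\infty$, because $\hat\varphi$ does. By Fourier
inversion, $\int G(\bu,t\bnu)\,dt=2\pi\kappa(0)$. Together with \eqref{diag:eq} this is the
required formula.
\end{proof}

\section{Proof of Theorem \ref{main:thm}}\label{proof:sect}

\subsection{Integrals concentrated near a boundary}
The next lemma will be applied twice, to $\Omega$ and to $\Lambda$.

\begin{lem}\label{conc:lem}
Let $E$ satisfy Condition \ref{region:cond}, and let $\eps\to0$ along a sequence. Let
$F_\eps$ be measurable functions with $|F_\eps|\lesssim\lu\rho_E/\eps\ru^{-\beta}$. Suppose
that for every regular point $\bp\in\p E$ and every $\bu\in\R^d$ we have
$F_\eps(\bp+\eps\bu)\to H_\bp(\bu)$, where $H_\bp(\bu)$ depends only on $\bn_\bp\cdot\bu$. Then
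\[
\frac1\eps\int F_\eps(\bx)\,d\bx\to\int_{\p E}\int_\R H_\bp(t\bn_\bp)\,dt\,dS_\bp .
\]
\end{lem}

\begin{proof}
The complement of a fixed neighbourhood of $\p E$ contributes $O(\eps^{\beta-1})$ to the
left-hand side. By a continuous partition of unity it therefore suffices to consider
$\zeta F_\eps$, where $\zeta$ is supported in a small patch in which $E$ is given by
$x_d>\Phi(\hat\bx)$ and $\rho_E(\bx)\gtrsim|x_d-\Phi(\hat\bx)|$. Write
$\bx=\bp+\eps t\be_d$ with $\bp=(\hat\bx,\Phi(\hat\bx))$. In the variables $\hat\bx,t$ the
integrand is $\lesssim\lu t\ru^{-\beta}$, and $\hat\bx$ ranges over a bounded set. By
dominated convergence,
\[
\frac1\eps\int\zeta F_\eps\,d\bx=\iint(\zeta F_\eps)(\bp+\eps t\be_d)\,dt\,d\hat\bx
\to\int\zeta(\bp)\int_\R H_\bp(t\be_d)\,dt\,d\hat\bx .
\]
It remains to note that $H_\bp(t\be_d)=H_\bp\bigl(t(\bn_\bp\cdot\be_d)\bn_\bp\bigr)$ and
$d\hat\bx=|\bn_\bp\cdot\be_d|\,dS_\bp$.
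\end{proof}

\subsection{Asymptotics for one layer}

\begin{thm}\label{layer:thm}
Let $z$ be a fixed non-real number. Along any sequence of parameters $(\alpha,T,\ell)$ such
that $\ell\to\infty$ and $N/\ell\to\infty$, we have
\[
\alpha^{1-d}\tr(\chi_{\Gamma_\ell}Y)\to U(g_z)\GV_1\log2 .
\]
\end{thm}

\begin{proof}
By Plancherel's theorem in the variable $\bxi$,
\[
(2\pi)^{-d}\iint|(u,e_{\bx,\bxi})|^2\,d\bx\,d\bxi=\|u\|^2,\qquad u\in L^2(\R^d).
\]
Polarizing this identity and applying it to the Schmidt expansion of the trace class
operator $\chi_{\Gamma_\ell}Y$, we obtain
\begin{equation}\label{trace:eq}
\tr(\chi_{\Gamma_\ell}Y)=\frac1{(2\pi)^d}\iint F(\bx,\bxi)\,d\bx\,d\bxi,\qquad
F(\bx,\bxi)=(Ye_{\bx,\bxi},\chi_{\Gamma_\ell}e_{\bx,\bxi}).
\end{equation}

\underline{Step 1. A majorant.}
We have $F(\bx,\bxi)=0$ unless $B(\bx,\ell)$ meets $\Gamma_\ell$. If it does, then
$\ell<\delta(\bx)<5\ell$, so $B(\bx,\ell)\subset\alpha\Lambda$ and
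\[
\|Ye_{\bx,\bxi}\|\le|\im z|^{-2}\|Ve_{\bx,\bxi}\|
\le|\im z|^{-2}\|(I-\chi_{B(\bx,\ell)})Ae_{\bx,\bxi}\| .
\]
We may assume that $\ell T\le1$. Then \eqref{packet:eq} gives
\begin{equation}\label{major:eq}
|F(\bx,\bxi)|\lesssim\chi_{\{0<\delta<5\ell\}}(\bx)\,\lu\ell\rho_\Omega(\bxi)\ru^{-\beta}.
\end{equation}

\underline{Step 2. The pointwise limit.}
Fix regular points $\bp\in\p\Lambda$ and $\bom\in\p\Omega$, and use the notation of
Section \ref{model:sect} with $\bn=\bn_\bp$, $\bnu=\bn_{\bom}$. Define the unitary operator
\[
(\CU u)(\by)=\ell^{-d/2}e^{i\bom\cdot\by}\,u\Bigl(\frac{\by-\alpha\bp}\ell\Bigr).
\]
The operators $\CU^*P\CU$ and $\CU^*\chi_{\Gamma_\ell}\CU$ are multiplications by
$\chi_\Lambda(\bp+\ell\by/\alpha)$ and $\chi_{\Gamma_\ell}(\alpha\bp+\ell\by)$. Since
$\ell/\alpha\to0$, by \eqref{tangent:eq} these functions tend almost everywhere to
$\chi_{\{\bn\cdot\by<0\}}$ and $\chi_\Pi$.

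The operator $\CU^*A\CU$ is the Fourier multiplier with the symbol
$a_T(\bom+\boldeta/\ell)$. If $\bnu\cdot\boldeta\ne0$, then
$\ell\rho_\Omega(\bom+\boldeta/\ell)\to|\bnu\cdot\boldeta|>0$, whereas $\ell T\to0$. So by
Condition \ref{symbol:cond} and \eqref{tangent:eq} this symbol tends almost everywhere to
$\chi_{\{\bnu\cdot\boldeta<0\}}$.

All these functions are uniformly bounded. Hence
\[
\CU^*P\CU\to P_0,\qquad\CU^*\chi_{\Gamma_\ell}\CU\to\chi_\Pi,\qquad\CU^*A\CU\to A_0
\]
strongly. Strong convergence of uniformly bounded operators passes to products and, by the
resolvent identity, to resolvents. Therefore $\CU^*Y\CU\to Y_0$ strongly. The packet
$e_{\alpha\bp+\ell\bu,\,\bom+\bv/\ell}$ equals $\CU\phi_{\bu,\bv}$ up to a constant factor of
modulus one, and we conclude that
\begin{equation}\label{point:eq}
F(\alpha\bp+\ell\bu,\,\bom+\bv/\ell)\to G(\bu,\bv)\qquad\text{for all }\bu,\bv\in\R^d .
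\end{equation}

\underline{Step 3. Integration.}
Fix $\bp$ and $\bu$, and apply Lemma \ref{conc:lem} in the variable $\bxi$, with $E=\Omega$
and $\eps=1/\ell$. By \eqref{major:eq}, \eqref{point:eq} and Lemma \ref{model:lem},
\[
\ell\int F(\alpha\bp+\ell\bu,\bxi)\,d\bxi\to
\frac{U(g_z)}{2\pi}\,J(\bu)\int_{\p\Omega}|\bn_\bp\cdot\bn_{\bom}|\,dS_{\bom}.
\]
The limit depends on $\bu$ only through $\bn_\bp\cdot\bu$. Now take $E=\Lambda$,
$\eps=\ell/\alpha$ and $F_\eps(\bx)=\ell\int F(\alpha\bx,\bxi)\,d\bxi$. By \eqref{major:eq}
and \eqref{tube:eq}, these functions are uniformly bounded and vanish for
$\rho_\Lambda(\bx)\ge5\eps$. So Lemma \ref{conc:lem} applies again, and with \eqref{J:eq} it
yields
\[
\alpha^{1-d}\iint F\,d\bx\,d\bxi=\frac1\eps\int F_\eps\,d\bx\to
\frac{U(g_z)\log2}{2\pi}\int_{\p\Lambda}\int_{\p\Omega}
|\bn_\bp\cdot\bn_{\bom}|\,dS_{\bom}\,dS_\bp .
\]
In view of \eqref{trace:eq} and \eqref{coeff:eq}, the theorem is proved.
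\end{proof}

\subsection{Proof of Theorem \ref{main:thm}: completion}
Choose $q$ with $d/\beta<q<\min\{1,\gamma\}$.

\underline{Step 1. Resolvents.}
By \eqref{res:eq} and the equality $Y=YP$,
\[
\tr\CD(g_z)=\sum_{\ell\le N}\tr(\chi_{\Gamma_\ell}Y)+\tr(\chi_{\Gamma'}Y).
\]
For fixed $z$ every term on the right is $O(\alpha^{d-1})$. Indeed, by Lemma
\ref{layers:lem} and the bound $\|V\|\lesssim1$,
\[
|\tr(\chi_\Gamma Y)|=|\tr(Y\chi_\Gamma)|\lesssim\|V\chi_\Gamma\|_1
\lesssim\|V\chi_\Gamma\|_q^q\lesssim\alpha^{d-1}.
\]
By Theorem \ref{layer:thm}, for each $\eps>0$ there is an $L$ such that
\[
\bigl|\alpha^{1-d}\tr(\chi_{\Gamma_\ell}Y)-U(g_z)\GV_1\log2\bigr|<\eps
\qquad\text{whenever }L\le\ell\le N/L .
\]
This range contains $\log N/\log2+O(1)$ of the terms and omits $O(1)$ of them, with
constants depending on $L$. Letting first $N\to\infty$ and then $\eps\to0$, we get
\begin{equation}\label{gz:eq}
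\lim_{N\to\infty}\frac{\tr\CD(g_z)}{\alpha^{d-1}\log N}=U(g_z)\GV_1 .
\end{equation}

\underline{Step 2. General functions.}
The spectra of $A$ and $PAP$ lie in a fixed compact interval, which we take to contain
$[0,1]$. Only the values of $f$ on this interval matter. After a smooth partition of unity,
$f$ coincides there with a finite sum of functions satisfying Condition \ref{f:cond}. (For a
summand without a singular point, choose $t_0$ outside its support.) By linearity we may
assume that $f$ itself satisfies that condition. Then, by Lemma \ref{res:lem}, $\CD(f)$ is
trace class and
\[
\frac{\tr\CD(f)}{\alpha^{d-1}\log N}=\int\frac{\tr\CD(g_z)}{\alpha^{d-1}\log N}\,d\mu(z).
\]
By \eqref{res:eq} and \eqref{V:eq}, for $N\ge2$ the integrand is $\lesssim|\im z|^{-1-q}$,
uniformly in $z$. This majorant is $|\mu|$-integrable by \eqref{HS:eq}. So \eqref{gz:eq},
dominated convergence and Lemma \ref{HS:lem} show that the integral tends to
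\[
\GV_1\int U(g_z)\,d\mu(z)=U(f)\GV_1 .
\]
This proves \eqref{main:eq}. \qed

\end{document}
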